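\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem*{intthm}{Theorem}
\numberwithin{equation}{section}

\def\bC{\mathbb C}\def\bR{\mathbb R}\def\bZ{\mathbb Z}\def\bN{\mathbb N}
\def\cB{\mathcal B}\def\cF{\mathcal F}\def\cI{\mathcal I}\def\cK{\mathcal K}
\def\cN{\mathcal N}\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cT{\mathcal T}
\def\fH{\mathfrak H}\def\fS{\mathfrak S}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Iterated integrals of complex order]{Iterated integrals of complex order of quasimodular forms and forest algebras}
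\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest algebra of $q$-series which contains the algebra $QM_*$ of quasimodular forms and is closed under integration of every complex order. It is the tensor product of $QM_*$ with an explicit algebra built from forests, and it is a polynomial algebra over $QM_*$. The result holds for all lattices with a cusp, for rational weights, and for forms with arbitrary poles. For integer orders it reduces to the shuffle algebra theorem of Matthes.
\end{abstract}
\maketitle

\section{Introduction}

The algebra $QM_*=\bC[E_2,E_4,E_6]$ of quasimodular forms for $\SL_2(\bZ)$ \cite{KZ} is stable under $D=q\frac{d}{dq}$, but not under integration. Building on the iterated integrals of Manin \cite{Man} and Brown \cite{Br1}, Matthes \cite{M1} showed that its closure under integration is the shuffle algebra, over $QM_*$, on a complement of $D(QM_*)$ (see also \cite{Br2}, Proposition 4.4). He later allowed meromorphic forms, as well as coefficients in $\bC(E_2,E_4,E_6,q)$ \cite{M2}. Subgroups of genus zero were studied by Broedel, Duhr and Matthes \cite{BDM}.

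These results concern integer powers of $D$. However, the operator
\[
D^s\Big(\sum a_nq^n\Big)=\sum_{n\neq0}n^sa_nq^n
\]
makes sense for every $s\in\bC$, and other orders do occur. Eichler integrals of forms of half-integral weight, among them the false theta functions, have order in $\frac12+\bZ$ \cite{BR,LZ}. The multiple $L$-series of \cite{CI,Man,Yo} are the Dirichlet series attached to the nested integrals
\begin{equation}\label{eq:nested}
D^{s_r}\big(f_r^0\cdots D^{s_2}(f_2^0\cdot D^{s_1}f_1)\cdots\big),\qquad s_1,\dots,s_r\in\bC,
\end{equation}
where $f^0$ is $f$ without its constant term.

The goal of this paper is to extend the structure theorem to the whole range of orders. From now on, $QM_*$ denotes the algebra of quasimodular forms for any lattice with a cusp at $\infty$, possibly of fractional weight and with poles (cf.\ Section \ref{ssec:qm}). For a group $\bZ\subset\Lambda\subset\bC$, let $\cI_\Lambda$ be the smallest algebra of $q$-series which contains $QM_*$ and is closed under $D^s$ for all $s\in\Lambda$.

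When $\Lambda\neq\bZ$, words have to be replaced by forests. A \emph{forest} on $[r]=\{1,\dots,r\}$ is a set $\cT$ of non-empty subsets, any two of which are disjoint or nested. Put $x_J=\sum_{i\in J}x_i$ and $\bN=\{0,1,2,\dots\}$. Let $\cS_r$ be the space of functions on $\bR_{>0}^r$ spanned by the products
\[
\prod_{J\in\cT}x_J^{s_J},\qquad s_J\in\Lambda\setminus\bN,
\]
where $\cT$ is a forest such that the $x_J$, $J\in\cT$, span all linear forms. The \emph{forest algebra} on a vector space $V$ is the sum of the spaces of coinvariants
\[
\cS_\Lambda(V)=\bigoplus_{r\geq0}\cS_r(V),\qquad \cS_r(V)=(\cS_r\otimes V^{\otimes r})_{\fS_r}.
\]
Its product multiplies functions in disjoint sets of variables and concatenates tensors. We take for $V$ a graded complement of $\bC\oplus D(QM_*)$, as in Lemma \ref{lem:V}. For holomorphic forms on $\SL_2(\bZ)$, one may take $V=\bC E_2\oplus\bigoplus_{k>0}M_k$. Our main result is the following.

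\begin{intthm}[Theorem \ref{thm:main} below]
If no poles are allowed at $\infty$, then the $QM_*$-linear map
\begin{align}
\varphi:QM_*\otimes_\bC\cS_\Lambda(V)&\to\cI_\Lambda\notag\\
\rho\otimes f_1\otimes\dots\otimes f_r&\mapsto\sum_{n_1,\dots,n_r\geq1}\rho(n_1,\dots,n_r)\,a_{n_1}(f_1)\cdots a_{n_r}(f_r)\,q^{n_1+\dots+n_r}\label{eq:phi}
\end{align}
is an isomorphism of $QM_*$-algebras. For arbitrary poles, $QM_*\otimes_\bC\cS_\Lambda(V)$ is naturally isomorphic to the graded algebra of $\cI_\Lambda$ for the length filtration.
\end{intthm}

For $\Lambda=\bZ$, adjoining $\tau$ gives back the main theorem of \cite{M1} (cf.\ Remark \ref{rmk:integer}). The polynomial structure found in \cite{M1} also persists, and the coefficients may be enlarged. Let $\cK$ be the field of meromorphic functions on the upper half-plane which extend meromorphically across a fixed real point. It contains $\tau$ and $q$.

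\begin{intthm}[Theorems \ref{thm:K}, \ref{thm:poly} and Corollary \ref{cor:nested} below]
For arbitrary poles, $\cI_\Lambda$ is a polynomial algebra over $QM_*$, isomorphic to $QM_*\otimes_\bC\cS_\Lambda(V)$, and it is linearly disjoint from $\cK$ over $\bC$. The integrals \eqref{eq:nested}, with $f_i$ in a homogeneous basis of $V$ and $s_i\in\bC\setminus\bN$, are linearly independent over $\cK\cdot QM_*$. Those with $s_r\notin\bZ$ are algebraically independent over $\cK\cdot\cI_\bZ$.
\end{intthm}

The difficulty lies in the injectivity of $\varphi$. The proofs in \cite{M1,M2} rest on a criterion from \cite{DDMS}, which needs the first order differential equations of iterated integrals. These are not available for non-integer orders. We follow instead the pattern of the classical argument by unipotent monodromy (cf.\ \cite{Chen}), with the monodromy replaced by complete asymptotic expansions along horocycles. For a single integral, such expansions go back to Duistermaat \cite{Du}; see also \cite{MS,Pa}. We show that a relation of minimal length would force the periods of some integral $D^sg$, at the cusp $\gamma\infty$, to be elementary functions of the lower left entry and the multiplier of $\gamma$. We then prove that this is impossible. This last step is akin to the injectivity of the Eichler--Shimura map and of its variants in complex weight \cite{BCD}. Our results concern functions, and say nothing about their special values.

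The paper is organized as follows. Section \ref{sec:2} contains the background on quasimodular forms and the algebraic facts on forests. In Section \ref{sec:3}, we study the expansions at the cusps. The main results are proved in Section \ref{sec:4}.

\section{Preliminaries}\label{sec:2}

Let $\fH$ be the upper half-plane, $q=e^{2\pi i\tau}$ and $D=\frac1{2\pi i}\frac d{d\tau}$. Powers and logarithms are principal unless stated otherwise. We fix $\Lambda$ and write $\cI=\cI_\Lambda$.

\subsection{Recap of quasimodular forms}\label{ssec:qm}
Let $\Gamma\subset\PSL_2(\bR)$ be a lattice containing $T:\tau\mapsto\tau+1$. Fix an integer $m\geq1$ and a holomorphic automorphy factor $j(\gamma,\tau)$ on $\Gamma$ with $j(\gamma,\tau)^m=(c\tau+d)^2$ and $j(T,\tau)=1$. If $\infty$ is a cusp, the conditions on $T$ can always be met by rescaling $\tau$. Even, integral and half-integral weights correspond to $m=1,2,4$. Fix also a $\Gamma$-stable set $\Sigma$ of points of $\fH$ and cusps.

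For $k\in\frac2m\bZ$, let $M_k$ be the space of functions with $f(\gamma\tau)=j(\gamma,\tau)^{km/2}f(\tau)$, which are meromorphic on $\fH$ and at the cusps, with poles only in $\Sigma$. There is a function $\phi$, holomorphic on $\fH$ and at the cusps, such that
\[
\phi(\gamma\tau)=(c\tau+d)^2\phi(\tau)+\frac{c(c\tau+d)}{2\pi i}.
\]
Indeed, take $Dg/(kg)$ for a meromorphic form $g$ of weight $k\ne0$, and remove its poles in $\fH$ by a differential of the third kind with one further pole at $\infty$. The algebra of \emph{quasimodular forms} is the polynomial ring $QM_*=M_*[\phi]$, graded by the weight (cf.\ \cite{Z}, \S5.3). The \emph{depth} is the degree in $\phi$. We have $Df-k\phi f\in M_{k+2}$ for $f\in M_k$, and $D\phi-\phi^2\in M_4$. Hence $QM_*$ is stable under $D$, and
\begin{equation}\label{eq:depth}
D(h\phi^{p-1})=(k-1-p)h\phi^p+(\text{depth}<p),\qquad h\in M_{k-2p},\ p\geq1.
\end{equation}

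\begin{lem}\label{lem:V}
There is a graded subspace $V$ with $QM_*=\bC\oplus V\oplus D(QM_*)$ and $V_k\subset M_k$ for $k<2$. Every such $V$ satisfies $QM_*=\bC+V+DV+D^2V+\cdots$.
\end{lem}
\begin{proof}
Let $k<2$. By \eqref{eq:depth}, we have $M_k\cap D(QM_*)=0$, and each element of $QM_k$ is a modular form plus the derivative of a form of smaller depth. This gives the existence of $V$. The second claim follows by induction on the depth for $k<2$, and then by induction on $k$.
\end{proof}

We fix such a $V$, and a homogeneous basis $\cB$ of it.

Let $\Gamma^+$ be the set of elements of $\Gamma$ which do not fix $\infty$. It generates $\Gamma$. We write the bottom row $(c,d)=(c_\gamma,d_\gamma)$ of $\gamma\in\Gamma^+$ with $c>0$, and put $w=\tau+d/c$. Then
\[
\gamma\tau=\gamma\infty-\frac1{c^2w},\qquad j(\gamma,\tau)=\zeta\,(cw)^{2/m},
\]
for an $m$-th root of unity $\zeta=\zeta_\gamma$. A non-zero $g\in QM_k$ of depth $p$ transforms as
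\begin{equation}\label{eq:trans}
g(\gamma\tau)=\zeta^{km/2}(cw)^k\sum_{l=0}^pg_l(\tau)w^{-l},
\end{equation}
where $g_l\in QM_{k-2l}$ is independent of $\gamma$, $g_0=g$, and $g_p$ is modular and non-zero.

\begin{lem}\label{lem:group}
Let $\alpha,\beta\in\Gamma^+$ and $N\in\bZ$, and suppose that $u=N+\beta\infty-\alpha^{-1}\infty>0$. Then $\gamma=\alpha T^N\beta$ satisfies
\[
c_\gamma=c_\alpha c_\beta u,\qquad\gamma\infty=\alpha\infty-\frac1{c_\alpha^2u},\qquad\frac{d_\gamma}{c_\gamma}=\frac{d_\beta}{c_\beta}-\frac1{c_\beta^2u},\qquad\zeta_\gamma=\zeta_\alpha\zeta_\beta.
\]
Every $m$-th root of unity equals $\zeta_\gamma$ for elements $\gamma$ with $c_\gamma$ arbitrarily large.
\end{lem}
\begin{proof}
The first three formulas are a matrix computation. If $(c,d)$ is the bottom row of $\alpha T^N$, then $c_\gamma\tau+d_\gamma=(c\,\beta\tau+d)(c_\beta\tau+d_\beta)$. All three numbers lie in $\fH$, so their arguments add, which gives the fourth formula. Thus the $\zeta_\gamma$ form a group, and each value is taken with unbounded $c_\gamma$. For the pair $\gamma^{-1},\gamma$, the corresponding arguments add up to $\pi$, so that $\zeta_{\gamma^{-1}}\zeta_\gamma=e^{-2\pi i/m}$.
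\end{proof}

\subsection{Iterated integrals of complex order}
Let $F=\sum_{n\gg-\infty}a_nq^n$ converge for large $\im\tau$. We write $F=F^-+F^\infty+F^+$ for the parts with $n<0$, $n=0$, $n>0$, and $F^0=F-F^\infty$. We define $D^sF=\sum_{n\neq0}n^sa_nq^n$, with the convention $\arg n=-\pi$ for $n<0$. Then $D^sD^t=D^{s+t}$. Note that $D^0F=F^0$.

A \emph{labelled forest} $\mu$ on $[r]$ is a forest $\cT$ with exponents $s_J\in\Lambda$ for $J\in\cT$. Its \emph{monomial} is $x^\mu=\prod_Jx_J^{s_J}$.

\begin{dfn}\label{dfn:I}
Let $f_1,\dots,f_r\in QM_*$. Add to $\mu$ all missing singletons, with exponent $0$. Define recursively
\[
F_{\{i\}}=D^{s_{\{i\}}}f_i,\qquad F_J=D^{s_J}\Big(\prod_KF_K\Big)\quad(|J|\geq2),
\]
where $K$ runs through the maximal members of $\cT$ properly contained in $J$. The \emph{iterated integral} $I(\mu;f_1,\dots,f_r)$ is the product of the $F_J$ over the maximal members $J$ of $\cT$.
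\end{dfn}

A \emph{term of length $r$} is an expression $f_0\,I(\mu;f_1,\dots,f_r)$ with homogeneous $f_i\in QM_*$. If $k$ is the sum of the weights of $f_0,\dots,f_r$, its \emph{type} is
\[
(\kappa,\nu)=\Big(k+2\sum_Js_J,\ \frac{km}2\Big)\in\bC\times\bZ/m\bZ.
\]
Let $\cF_r$ be the span of the terms of length $\leq r$, so that $\cF_{-1}=0$ and $\cF_0=QM_*$. Clearly $\cF_r\cF_{r'}\subset\cF_{r+r'}$. Writing $f_0=f_0^\infty+D^0f_0$ shows that $D^s\cF_r\subset\cF_{r+1}$. Hence $\cI=\bigcup_r\cF_r$. This is the \emph{length filtration}.

\subsection{The forest algebra}
Call a forest \emph{separating} if every $i\in[r]$ lies in a member, and no two elements lie in exactly the same members. This holds if and only if the $x_J$ span all linear forms. A monomial is \emph{reduced} if its forest is separating and no exponent lies in $\bN$. Thus $\cS_r$ is spanned by the reduced monomials.

Let $\cR_r$ be the span of all monomials, as functions on $\bR^r_{>0}$. Let $\cN_r^M\subset\cR_r$ be spanned by the products of a polynomial of degree $\leq M$ with the monomial of a non-separating forest, and put $\cN_r=\bigcup_M\cN_r^M$. The space $\cN^M_r$ is annihilated by $\nabla^{M+1}$, where
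\[
\nabla=\prod_i\partial_i\prod_{i<j}(\partial_i-\partial_j),\qquad\partial_i=\partial/\partial x_i.
\]
The \emph{shape} of a monomial is the function $\chi:J\mapsto s_J\bmod\bZ$, extended by zero to all non-empty subsets. It determines the monodromy around the hyperplanes $x_J=0$. Therefore $\cR_r$ and $\cS_r$ are the direct sums of their components of given shape.

For integer exponents, the next lemma is a case of a decomposition due to Brion and Vergne \cite{BV}.

\begin{lem}\label{lem:split}
{\rm(i)} If the exponents of $\mu$ which belong to $\bN$ have sum $\leq M$, then $x^\mu\in\cS_r+\cN_r^M$.

{\rm(ii)} The operator $\nabla$ maps $\cS_r$ injectively to itself. Hence $\cR_r=\cS_r\oplus\cN_r$.
\end{lem}
\begin{proof}
(i) Consider $Px^\mu$, where $\deg P\leq M$ and $\mu$ has no exponent in $\bN$. We use induction on $|\cT|$. If $\cT$ is not separating, we are done. Otherwise, write $P$ as a polynomial in the $x_J$, $J\in\cT$, and expand. Each resulting monomial is reduced, or is again of the form considered, with a smaller forest.

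(ii) The $\partial_i$ preserve $\cS_r$ and the shapes. So let $\rho\in\cS_r$ be non-zero of shape $\chi$, and suppose that it is constant in a direction $v=e_i$ or $v=e_i-e_j$. If $x_J(v)\neq0$, then $\chi(J)=0$, since otherwise the logarithmic derivative of $\rho$ along $v$ would have a pole on $x_J=0$. Thus, in each reduced monomial of shape $\chi$, all factors which vary along $v$ have negative integer exponents. There is at least one such factor, as the forest is separating. Hence $\rho$ is rational and vanishes at infinity on a generic line in direction $v$. So $\rho=0$, a contradiction.
\end{proof}

Let $\pr:\cR_r\to\cS_r$ be the projection. By the binomial theorem, each $\rho\in\cR_r$ has an expansion for $x_i\to0$,
\begin{equation}\label{eq:binom}
\rho=\sum_sx_i^s\,\rho_{i,s},\qquad\rho_{i,s}\in\cR_{r-1},
\end{equation}
where $s$ runs through finitely many translates of $\bN$. A function is \emph{regular at $x_i=0$} if only exponents $s\in\bN$ occur in this expansion.

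A \emph{chain} is a reduced monomial $\prod_{l=1}^r(x_{j_1}+\dots+x_{j_l})^{s_l}$, where $(j_1,\dots,j_r)$ is an ordering of $[r]$. For integer exponents, the following facts are well known (cf.\ \cite{GX}).

\begin{lem}\label{lem:chain}
{\rm(i)} A reduced monomial with integer exponents is a linear combination of chains with integer exponents.

{\rm(ii)} Consider a finite sum
\[
\rho=\sum_{\mathbf j,\mathbf s}h_{\mathbf j,\mathbf s}(x_{[r]})\prod_{l=1}^{r-1}(x_{j_1}+\dots+x_{j_l})^{s_l}
\]
over orderings $\mathbf j$ and tuples $\mathbf s\in(\bC\setminus\bN)^{r-1}$, where the $h_{\mathbf j,\mathbf s}$ are real-analytic and not all zero. Then $\rho\neq0$. If $r\geq2$, there is a $j$ such that $\rho$ is not regular at $x_j=0$. In particular, the chains are linearly independent.
\end{lem}
\begin{proof}
(i) Multiplying a chain on $J$, or on $J$ minus one element, by a negative power of $x_J$ gives a chain on $J$. It therefore suffices to treat the product of two chains on disjoint sets $J,K$. This follows by induction on the degree from $\frac1{x_Jx_K}=\frac1{x_{J\cup K}}\big(\frac1{x_J}+\frac1{x_K}\big)$.

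(ii) The case $r=1$ is trivial. For $r\geq2$, choose a non-zero summand for which $\re s_1$ is minimal, and put $j=j_1$. Summands whose ordering does not start with $j$ are regular at $x_j=0$. Hence the coefficient of $x_j^{s_1}$ in $\rho$ is a sum of the same kind in $r-1$ variables. It is non-zero by induction.
\end{proof}

\subsection{A vanishing criterion}

\begin{lem}\label{lem:crit}
Let $r\geq1$ and $\rho\in\cS_r$. If $\pr(\rho_{i,s})=0$ for all $i$ and all $s\notin\bN$, then $\rho=0$.
\end{lem}
\begin{proof}
The real parts of the exponents occurring in the $\rho_{i,s}$ are bounded above, independently of $s$. By Lemma \ref{lem:split}, there is an $M$ such that $\rho_{i,s}\in\cN_{r-1}^M$ for all $i$ and all $s\notin\bN$. Hence $\nabla^{M+1}\rho$ is regular at every $x_i=0$. By Lemma \ref{lem:split}.(ii), we may replace $\rho$ by this function.

Suppose that $\rho\neq0$, and write $\rho=\sum_\chi\rho_\chi$ according to shapes. If only $\chi=0$ occurs, Lemma \ref{lem:chain} contradicts regularity (the case $r=1$ is clear). Otherwise, choose $\chi$ and $J$ with $\rho_\chi\neq0$, $\chi(J)\neq0$ and $|J|$ minimal. If $J=\{j\}$, the sum of the components with this value on $J$ is non-zero and has non-integer exponents in $x_j$, which is impossible. So $|J|\geq2$.

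Let $j\in J$. The coefficients of a component $\rho_{\chi'}$ at $x_j=0$ have shape $K\mapsto\chi'(K)+\chi'(K\cup\{j\})$. Suppose that $\rho_{\chi'}\neq0$, and that $\chi'$ gives the same shape as $\chi$. Taking $K=J\setminus\{j\}$ and using minimality, we get $\chi'(J)=\chi(J)\neq0$. So $\chi$ and $\chi'$ are both supported on sets which contain $J$ or are disjoint from $J$. At most one of $K$ and $K\cup\{j\}$ is such a set, whence $\chi'=\chi$. It follows that $\rho_\chi$ itself is regular at $x_j=0$, for all $j\in J$.

In a reduced monomial of shape $\chi$, the members properly contained in $J$ form a reduced monomial with integer exponents, on $J$ or on $J$ minus one element. The other factors depend only on $x_J$ and the $x_i$ with $i\notin J$. Fix generic values of the latter. By Lemma \ref{lem:chain}.(i), $\rho_\chi$ is then a sum as in Lemma \ref{lem:chain}.(ii), in the variables indexed by $J$. This contradicts its regularity.
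\end{proof}

For $f\in\cB$ and $s\in\Lambda\setminus\bN$, define $\partial_{f,s}:\cS_r(V)\to\cS_{r-1}(V)$ by
\[
\partial_{f,s}(\rho\otimes f_1\otimes\dots\otimes f_r)=\sum_{i:\,f_i=f}\pr(\rho_{i,s})\otimes f_1\otimes\dots\otimes\widehat{f_i}\otimes\dots\otimes f_r,\qquad f_i\in\cB.
\]
These maps are derivations, because $\cN_r\cdot\cR_{r'}\subset\cN_{r+r'}$. We extend them $QM_*$-linearly.

\begin{prop}\label{prop:crit}
Let $r\geq1$. An element of $QM_*\otimes\cS_r(V)$ which is annihilated by all $\partial_{f,s}$ is zero.
\end{prop}
\begin{proof}
We may omit the factor $QM_*$. Represent the element by an $\fS_r$-invariant tensor $\sum_{\mathbf f\in\cB^r}\rho_{\mathbf f}\otimes\mathbf f$. Its image under $\partial_{f,s}$ is represented by the invariant tensor $r\sum_{\mathbf f'}\pr((\rho_{(f,\mathbf f')})_{1,s})\otimes\mathbf f'$. If these all vanish, then by symmetry each $\rho_{\mathbf f}$ satisfies the hypothesis of Lemma \ref{lem:crit}.
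\end{proof}

\section{Expansions at the cusps}\label{sec:3}

In this section, we assume that $\Sigma$ consists of finitely many orbits. Fix $b>1$ such that all points of $\Sigma\cap\fH$ have imaginary part $<b-1$. Then all elements of $\cI$ converge for $\im\tau>b-1$.

\subsection{Expansions along horocycles}
For a subspace $E\subset\cI$, let $E\{w\}$ be the space of formal sums
\begin{equation}\label{eq:series}
\sum_{\xi\in\bC,\ l\in\bN}F_{\xi,l}(\tau)\,w^\xi\log^lw,\qquad F_{\xi,l}\in E,
\end{equation}
which, for each $K$, have only finitely many terms with $\re\xi\geq-K$.

A \emph{route} for $\gamma\in\Gamma^+$ is a piecewise smooth path in $\fH\setminus\Sigma$ with strictly decreasing imaginary part, which starts as a vertical ray from $i\infty$, and ends as the image under $\gamma$ of a half-line $\{\im w=b,\ \re w\geq a\}$ with $a>0$. Routes exist, since $\Sigma\cap\fH$ is discrete.

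Fix $\gamma$ and a route. We say that $F$ has the \emph{expansion} $\Phi(F)\in\cI\{w\}$ if the following holds. The function $F$ continues analytically along the route, and $F(\gamma\tau)$ extends to a half-strip $\{|\im w-b|<\delta,\ \re w>a'\}$ with $\delta<1$. There, for each $K$, it differs by $O(|w|^{-K})$ from the sum of the terms of $\Phi(F)$ with $\re\xi\geq-K$.

A non-zero finite sum $\sum_{t\in\bR}\lambda_tN^{it}$ does not tend to $0$ as $N\to\infty$. Hence the values $F_{\xi,l}(\tau)$ are determined by the sequence $F(\gamma(\tau+N))$, and expansions are unique. They can be added, multiplied and, by Cauchy's estimates, differentiated:
\[
\Phi(DF)=\Theta\,\Phi(F),\qquad\Theta=\frac{c^2w^2}{2\pi i}\frac d{d\tau}.
\]

We need complex powers of $\Theta$. Extend $D^s$ to $\cI\{w\}$ by
\begin{equation}\label{eq:formal}
D^s(\psi F)=\sum_{l\geq0}\binom sl\frac{\psi^{(l)}}{(2\pi i)^l}\,D^{s-l}F,\qquad\psi\in\bC\{w\},\ F\in\cI,
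\end{equation}
and put $\Theta_s(G)=c^{2s}w^{s+1}D^s(w^{s-1}G)$. For $\psi\in\bC\{w\}$ and $G\in\cI\{w\}$, we have
\begin{equation}\label{eq:leibniz}
\Theta\,\Theta_s=\Theta_{s+1},\qquad\Theta_s\Theta_t=\Theta_{s+t},\qquad\Theta_s(\psi G)=\sum_{l\geq0}\binom sl\Theta^l\psi\cdot\Theta_{s-l}G.
\end{equation}
Indeed, these can be checked on the coefficient of each $q^n$. For $n=0$, all terms vanish. For $n\neq0$ and $s\in\bN$, induction gives $\Theta_s=\Theta^s$, so the identities hold for $s,t\in\bN$. They follow in general, since $\Theta_s$ is $c^{2s}w^{2s}n^s$ times an operator whose coefficients are polynomials in $s$.

\begin{prop}\label{prop:exp}
Every $F\in\cI$ has an expansion, and $\Phi(D^sF)-\Theta_s\Phi(F)\in\bC\{w\}$ for all $s\in\Lambda$.
\end{prop}
\begin{proof}
Quasimodular forms have expansions by \eqref{eq:trans}. Assume that $F$ has one. Since we can differentiate, it suffices to treat $D^{-s}F$ for $\re s>1$. Writing $(s-1)!$ for the gamma function, we have
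\[
D^{-s}F^+(z)=\frac{(2\pi)^s}{i\,(s-1)!}\int_z^{i\infty}F^+(z')\,(-i(z'-z))^{s-1}dz'.
\]
Integrating along the route, or small translates of it, continues this function along the route.

Let $z_1$ be a point far along the last part of the route, with coordinate $w=w_1$. The integral from $z_1$ to $i\infty$ is holomorphic at $z=\gamma\infty$. Since $F-F^+$ is entire, so are $D^{-s}F^-$ and the integral from $z$ to $z_1$ with $F-F^+$ in place of $F^+$. Passing to the coordinate $w$, we obtain
\begin{equation}\label{eq:RL}
(D^{-s}F)(\gamma\tau)=c^{-2s}w^{1-s}R(G)+(\text{convergent power series in }1/w),
\end{equation}
where
\[
G(w)=w^{-1-s}F(\gamma\tau),\qquad R(G)=C\int_{w_1}^wG(v)(w-v)^{s-1}dv,\qquad C=\frac{(2\pi i)^s}{(s-1)!}.
\]
This formula extends to a half-strip. For integers $L\geq\re s$ and $\re(w-v)\geq0$, we have
\begin{equation}\label{eq:taylor}
(w-v)^{s-1}=\sum_{l<L}\binom{s-1}l(-v)^lw^{s-1-l}+O\big(|v|^L|w|^{\re s-1-L}\big).
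\end{equation}
This is Taylor's formula if $|v|\leq|w|/2$, and is trivial otherwise. Now $G$ is a finite sum of functions of the following three kinds, which we treat separately.

(a) $G=w^\xi\log^lw$. Substituting $v=wt$ gives
\[
\Big(w\frac d{dw}-\xi-s\Big)R(G)=R(wG'-\xi G)+Cw_1G(w_1)(w-w_1)^{s-1}.
\]
By induction on $l$, the function $R(G)$ is given by a convergent series in $\bC\{w\}$.

(b) $G=\psi(w)H^\pm(\tau)$, with $\psi=w^\xi\log^lw$ and $H\in\cI$. Then $G$ decays exponentially towards $\pm i\infty$, and we write $\int_{w_1}^w=\int_{w_1}^{w_1\pm i\infty}+\int_{w\pm i\infty}^w$. By \eqref{eq:taylor}, the first integral contributes the asymptotic series
\begin{equation}\label{eq:moments}
C\sum_{l\geq0}\binom{s-1}l(-1)^lw^{s-1-l}\int_{w_1}^{w_1\pm i\infty}G(v)v^l\,dv\ \in\ \bC\{w\}.
\end{equation}
In the second, put $v=w\pm it$ and apply Taylor's formula to $\psi(w\pm it)$. As $|w\pm it|\geq\re w$, the remainder contributes arbitrarily small powers of $|w|$. Evaluating the resulting gamma integrals gives exactly the series $D^{-s}(\psi H^\pm)$ of \eqref{eq:formal}. For the lower sign, this uses our convention $\arg n=-\pi$.

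(c) $G=O(|w|^{-L-2})$. By \eqref{eq:taylor}, $R(G)$ equals the sum of the terms $l<L$ of \eqref{eq:moments}, with the integrals taken over $w_1+\bR_{\geq0}$, up to $O(|w|^{\re s-1-L})$.

Since $L$ is arbitrary, $R(G)$ has an expansion, which is congruent modulo $\bC\{w\}$ to $D^{-s}(w^{-1-s}\Phi(F))$. We conclude by \eqref{eq:RL}.
\end{proof}

\subsection{Periods are not elementary}
The \emph{period series} $\sigma(F)=\sigma_\gamma(F)\in\bC\{w\}$ is obtained from $\Phi(F)$ by replacing each coefficient by its constant term. Thus
\begin{equation}\label{eq:step}
\Phi(D^sF)=\Theta_s\Phi(F)+\sigma(D^sF),\qquad\sigma(DF)=\Theta\,\sigma(F).
\end{equation}

\begin{dfn}
Consider a series in $\bC\{w\}$ which depends on $\gamma\in\Gamma^+$ and a route. It is \emph{elementary} if each of its coefficients is a fixed finite linear combination of the functions $\zeta_\gamma^\nu\,c_\gamma^\xi\log^lc_\gamma$, with $\nu\in\bZ$, $\xi\in\bC$, $l\in\bN$.
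\end{dfn}

By \eqref{eq:trans}, $\sigma(g)$ is elementary for $g\in QM_*$. The analytic core of the paper is the following converse.

\begin{thm}\label{thm:period}
Let $g\in QM_k$ with $g\notin\bC+D(QM_*)$, and let $s\in\Lambda\setminus\bN$. Then $\sigma(D^sg)$ is not elementary.
\end{thm}

Since $\Theta$ preserves elementary series, it suffices to treat the cases $s\notin\bZ$ and $s=-1$. We do so in two lemmas.

\begin{lem}
Theorem \ref{thm:period} holds for $s\notin\bZ$.
\end{lem}
\begin{proof}
Fix $\alpha\in\Gamma^+$. For large $N$, let $u=N+\alpha\infty-\alpha^{-1}\infty$ and
\[
\gamma=\alpha T^N\alpha T^{N+1}\alpha,\qquad\gamma'=\alpha T^{N+1}\alpha T^N\alpha.
\]
By Lemma \ref{lem:group}, both elements have $\zeta=\zeta_\alpha^3$ and $c=c_\alpha^3u(u+1)-c_\alpha$, and $\gamma'\infty-\gamma\infty=c_\alpha/c$. As $g$ is not constant, we can choose $N$ such that $g$ is not invariant under translation by $c_\alpha/c$.

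Suppose that $\sigma(D^sg)$ is elementary, so that it is the same for $\gamma$ and $\gamma'$. Write $s=M-s'$ with $M\in\bN$ and $\re s'>1$. Then $\sigma_\gamma(D^{-s'}g)-\sigma_{\gamma'}(D^{-s'}g)$ is annihilated by $\Theta^M$, hence is a polynomial in $1/w$.

We compute this difference by \eqref{eq:RL}, with the same $w_1$ for $\gamma$ and $\gamma'$. Splitting each $g_l$ in \eqref{eq:trans} gives
\[
w^{-1-s'}g(\gamma\tau)=G_\gamma^-(w)+G_\gamma^\infty(w)+G^+_\gamma(w),
\]
and $G_\gamma^\infty=G_{\gamma'}^\infty$. Define $h(t)=\pm(G^\pm_\gamma-G^\pm_{\gamma'})(w_1+it)$ for $\pm t>0$. This function decays exponentially. By \eqref{eq:moments}, the series
\[
\sum_{l\geq0}\binom{s'-1}l(-w)^{-l}\int_\bR h(t)(w_1+it)^l\,dt
\]
converges for large $w$. Since $s'\notin\bZ$, the binomial coefficients are bounded below by a power of $l$. Hence $\int h(t)t^ldt=O(A^l)$ for some $A$.

The Fourier transform of $h$, which is holomorphic in a strip, therefore extends to an entire function of exponential type. By the Paley--Wiener theorem, $h$ has compact support. By analyticity, $G^\pm_\gamma=G^\pm_{\gamma'}$. Thus $g(\gamma\infty+z)=g(\gamma'\infty+z)$ identically, contrary to the choice of $N$.
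\end{proof}

\begin{lem}
Theorem \ref{thm:period} holds for $s=-1$.
\end{lem}
\begin{proof}
Put $y=D^{-1}g$ and $\nu=km/2$, and suppose that $\sigma(y)$ is elementary. We may change $g$ by a derivative, so by \eqref{eq:depth} we may assume that its depth $p$ is $0$ or $k-1$. If $g(z)dz$ had a non-zero residue, two routes passing on different sides of that pole would give different series $\sigma(y)$. So $y$ is meromorphic on $\fH$.

\emph{Step 1: two formulas.} By \eqref{eq:trans},
\[
D(y\circ\gamma)=\zeta^\nu c^{k-2}\sum_lg_lw^{k-2-l}-g^\infty(cw)^{-2}.
\]
Let $e_\zeta(c)$ be the coefficient of $w^0$ in $\sigma(y)$. For each $\zeta$, it is a finite combination of functions $c^\xi\log^lc$. Reading $w^0/0$ as $\log w$, we get
\[
\sigma(y)=e_\zeta(c)+2\pi i\,\zeta^\nu c^{k-2}\sum_lg_l^\infty\frac{w^{k-1-l}}{k-1-l}+\frac{2\pi i\,g^\infty}{c^2w}.
\]
The full expansion is
\begin{equation}\label{eq:asy}
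\Phi(y)=\sigma(y)+\zeta^\nu c^{k-2}\sum_{l\geq0}y_lw^{k-2-l},\qquad y_l=D^{-1}\Big(g_l+\frac{l+1-k}{2\pi i}\,y_{l-1}\Big),
\end{equation}
where $y_{-1}=0$, and $g_l=0$ for $l>p$. We also have the exact formula
\begin{equation}\label{eq:exact}
y(\gamma\tau)=\sigma(y)+\zeta^\nu c^{k-2}U(d/c,\tau),\quad U(\eta,\tau)=2\pi i\sum_{l,\pm}\int_{\tau\pm i\infty}^\tau(z+\eta)^{k-2-l}g_l^\pm(z)\,dz.
\end{equation}
It holds for $\im\tau=b$ and $\re w>0$, and then for all $\tau\in\fH\setminus\Sigma$ by continuation along a path. For fixed $\tau$, we may choose $U(\eta,\tau)$ holomorphic in $\eta$ near any given real point.

Fix $\alpha,\beta\in\Gamma^+$ and $\tau$ with $\im\beta\tau=b$, and let $u$ be as in Lemma \ref{lem:group}. We compute
\[
Y_N=y(\alpha T^N\beta\tau),\qquad N\to\infty,
\]
in two ways: by \eqref{eq:exact} for $\alpha T^N\beta$ at $\tau$, and by \eqref{eq:asy} for $\alpha$ at $\beta\tau+N$. By Lemma \ref{lem:group}, the first gives
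\begin{equation}\label{eq:YN}
Y_N=e_{\zeta_\alpha\zeta_\beta}(c_\alpha c_\beta u)+u^{k-2}A_1(1/u)+u^{-2}A_2(1/u),
\end{equation}
with convergent power series $A_1,A_2$. In the second, $w-u$ is constant.

\emph{Step 2: $k$ is an integer $\geq2$, and either $p=0$, or $k=2$ and $g_1$ is constant.} By \eqref{eq:YN} and uniqueness of expansions, $y_l(\beta\tau)$ grows at most exponentially in $l$. On the other hand, since $p\in\{0,k-1\}$, we have
\[
y_l=(2\pi i)^{p-l}\prod_{t=p+1}^l(t+1-k)\cdot D^{p-l-1}g_p,\qquad l\geq p.
\]
Unless $p=0$ and $k\in\bZ_{\geq2}$, the product grows factorially. In that case $g_p$ must be constant. Indeed, otherwise let $n_0$ be the least $|n|\neq0$ occurring in $g_p$. Then $n_0^lD^{-l}g_p(\beta\tau)$ has a non-zero limit along the even or along the odd $l$, a contradiction. If $g_p$ is constant, then $k=2p$ and $p\neq0$, so that $k=2$ and $p=1$.

\emph{Step 3: $g^\infty=0$.} Compare the limits of $Y_N/u^{k-1}$ given by \eqref{eq:asy} and \eqref{eq:YN}. We find that the coefficient of $c^{k-1}$ in $e_{\zeta_\alpha\zeta_\beta}$ has absolute value $\frac{2\pi}{k-1}|g^\infty|c_\alpha^{-1}c_\beta^{1-k}$. There are only $m$ functions $e_\zeta$, while $c_\alpha$ is unbounded. Hence $g^\infty=0$.

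\emph{Step 4: conclusion.} Now $y_l=0$ for $l>k-2$. Put $\lambda=2\pi ig_1\in\bC$, so that $\lambda=0$ if $k>2$. After changing $e_\zeta$ by a multiple of $\log c$, formula \eqref{eq:exact} reads
\[
y(\gamma\tau)=e_\zeta(c)+\lambda\log(c\tau+d)+\zeta^\nu Q(c,d,\tau),\qquad Q(c,d,\tau)=\sum_{l=0}^{k-2}c^l(c\tau+d)^{k-2-l}y_l(\tau).
\]
Applying this to $\gamma T^N$ for $0\leq N\leq k-2$ shows that all $y_l$ are meromorphic on $\fH$. Let $h=y_{k-2}$. Then $D^{k-1}h$ is a non-zero multiple of $g$.

Write $(c,d)$ and $(c',d')$ for the bottom rows of $\alpha T^N$ and $\alpha T^N\beta$, and put $\zeta=\zeta_\alpha$, $t=c_\beta\tau+d_\beta$. For large $N$, the two expressions for $Y_N$ give
\[
e_{\zeta\zeta_\beta}(c')+\lambda\log t+(\zeta\zeta_\beta)^\nu Q(c',d',\tau)=e_\zeta(c)+\zeta^\nu Q(c,d,\beta\tau).
\]
All terms but the first are polynomials in $N$ of degree $\leq k-2$. Hence every $e_\zeta$ is a polynomial of degree $\leq k-2$, and the identity holds for all $N\in\bC$. Choose $N$ with $c\,\beta\tau+d=0$. Then $c'=c/t$ and $c'\tau+d'=0$, so that
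\[
e_{\zeta\zeta_\beta}(c/t)+\lambda\log t+(\zeta\zeta_\beta)^\nu(c/t)^{k-2}h(\tau)=e_\zeta(c)+\zeta^\nu c^{k-2}h(\beta\tau).
\]
By Lemma \ref{lem:group}, this holds for each $m$-th root of unity $\zeta$ and infinitely many $c$. Let $\zeta^\nu\delta_\zeta$ be the coefficient of $c^{k-2}$ in $e_\zeta$, and let $\delta$ be the mean of the $\delta_\zeta$. Comparing coefficients of $c^{k-2}$, dividing by $\zeta^\nu$ and averaging over $\zeta$, we get
\[
(h+\delta)(\beta\tau)=\zeta_\beta^\nu\,t^{2-k}(h+\delta)(\tau)+\lambda\log t.
\]
This holds for all $\tau$, by analytic continuation. If $k=2$, applying it to $\beta$ and then to $\beta^{-1}$ gives $\pi i\lambda=0$. Since $\zeta_\beta^{2\nu}=1$, the function $h+\delta$ transforms as a modular form of weight $2-k$.

By Bol's identity, $D^{k-1}$ intertwines the actions of $\SL_2(\bR)$ in weights $2-k$ and $k$. Hence $h+\delta$ is meromorphic at the cusps, and has poles only where $g$ has. So $h+\delta\in M_{2-k}$ and $g\in D(QM_*)$, a contradiction.
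\end{proof}

\section{Iterated integrals and forest algebras}\label{sec:4}

\subsection{The graded algebra of iterated integrals}
We grade $QM_*\otimes\cS_r(V)$ by type, using the same formula as for terms.

\begin{prop}\label{prop:surj}
The class of $I(\mu;f_1,\dots,f_r)$ in $\cF_r/\cF_{r-1}$ depends linearly on the function $x^\mu\in\cR_r$, and the resulting map vanishes on $\cN_r$. It induces a surjection of graded $QM_*$-algebras
\[
\overline\varphi:QM_*\otimes\cS_\Lambda(V)\to\gr\cI=\bigoplus_r\cF_r/\cF_{r-1}.
\]
The class of each term is the image of an element of the same type.
\end{prop}
\begin{proof}
If $\infty\notin\Sigma$, linearity is clear, since $I(\mu;f_1,\dots,f_r)$ is the sum in \eqref{eq:phi} with $\rho=x^\mu$. In general, continue $\rho\in\cR_r$ to the product of the lower half-planes. For small $\varepsilon$ with $\im\varepsilon<0$, consider
\[
\sum_{n_1,\dots,n_r\neq0}\rho(n_1+\varepsilon,\dots,n_r+\varepsilon)\,a_{n_1}(f_1)\cdots a_{n_r}(f_r)\,q^{n_1+\dots+n_r}.
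\]
The coefficient of each power of $q$ is a finite sum, which we expand in complex powers of $\varepsilon$. For $\rho=x^\mu$, the result is computed from the $f_i^0$ as in Definition \ref{dfn:I}, with $D^{s_J}$ replaced by
\[
F\mapsto(|J|\varepsilon)^{s_J}F^\infty+\sum_{l\geq0}\binom{s_J}l(|J|\varepsilon)^lD^{s_J-l}F.
\]
Any use of the first summand lowers the length. So the coefficient of $\varepsilon^0$, which is linear in $\rho$, is congruent to $I(\mu;f_1,\dots,f_r)$ modulo $\cF_{r-1}$.

Multiplying $\rho$ by $x_i$ amounts to replacing $f_i$ by $Df_i$. For a non-separating forest, either some $f_i^0$ is a factor of the integral, or two forms enter only through the product $f_i^0f_j^0\in QM_*$. In both cases the integral lies in $\cF_{r-1}$. So the map vanishes on $\cN_r$. The remaining claims follow from Lemmas \ref{lem:V} and \ref{lem:split}, since $\pr$ preserves the degree of homogeneity.
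\end{proof}

We now expand a term $X=f_0I(\mu;f_1,\dots,f_r)$, under the assumption of Section \ref{sec:3}. Let $\Psi(X)\in\cI\{w\}$ be obtained from $X$ by replacing each $f_i$ by $\Phi(f_i)$, and each $D^s$ by $\Theta_s$. For $1\leq i\leq r$, expand $x^\mu$ by the binomial theorem as in \eqref{eq:binom}, take the coefficient of $x_i^s$, and omit $f_i$. This gives a finite linear combination $X_{i,s}$ of terms of length $r-1$.

\begin{lem}\label{lem:key}
Let $X$ be a term of length $r$ and type $(\kappa,\nu)$.
\begin{enumerate}
\item[\rm(i)] We have $\Psi(X)=\zeta^\nu(cw)^\kappa\sum_{l\geq0}X_lw^{-l}$, where $X_0=X$, and $X_l$ is a combination of terms of length $r$ and type $(\kappa-2l,\nu)$, independent of $\gamma$ and the route.
\item[\rm(ii)] $\Phi(X)\equiv\Psi(X)$ modulo $\cF_{r-1}\{w\}$. In particular, $\Phi(\cF_r)\subset\cF_r\{w\}$.
\item[\rm(iii)] If $r\geq1$, then $\Phi(X)\equiv\Psi(X)+\sum_{i,s}\sigma(D^sf_i)\,\Psi(X_{i,s})$ modulo $\cF_{r-2}\{w\}$.
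\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows by induction from \eqref{eq:trans} and \eqref{eq:formal}.

By \eqref{eq:step}, $\Phi(X)$ is computed by the same recursion as $\Psi(X)$, except that the series $\sigma(F_J)\in\bC\{w\}$ is added at each member $J$. Expand by multilinearity. We obtain a sum over the families of pairwise disjoint members $J$, in which everything inside each chosen $J$ is replaced by $\sigma(F_J)$. If the chosen members have $e$ elements in total, the summand lies in $\cF_{r-e}\{w\}$. The empty family gives $\Psi(X)$, which proves (ii).

Modulo $\cF_{r-2}\{w\}$, the only other families consist of one singleton $\{i\}$. Use \eqref{eq:leibniz} to move $\sigma(D^{s_{\{i\}}}f_i)$ past the operators $\Theta_{s_J}$ with $J\supsetneq\{i\}$. This follows the same rule as the expansion $x_J^{s}=\sum_l\binom slx_i^lx_{J\setminus\{i\}}^{s-l}$. Since $\Theta^l\sigma(D^sf_i)=\sigma(D^{s+l}f_i)$, we obtain (iii).
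\end{proof}

\subsection{$\cI_\Lambda$ as a forest algebra}
We can now prove the main result.

\begin{thm}\label{thm:main}
The map $\overline\varphi:QM_*\otimes\cS_\Lambda(V)\to\gr\cI_\Lambda$ is an isomorphism. If $\infty\notin\Sigma$, then \eqref{eq:phi} defines an isomorphism of $QM_*$-algebras $\varphi:QM_*\otimes\cS_\Lambda(V)\to\cI_\Lambda$.
\end{thm}
\begin{proof}
If $\infty\notin\Sigma$, then $\varphi$ is a filtered algebra homomorphism which induces $\overline\varphi$. So it suffices to prove that $\overline\varphi$ is injective.

A relation involves only finitely many forms. Their poles lie in finitely many orbits, and the elements of $\cB$ involved can be completed to a space $V$ for that smaller set of poles. We may therefore make the assumption of Section \ref{sec:3}. The map $\overline\varphi$ is injective in length $0$. Let $r\geq1$ be minimal such that its kernel contains a non-zero $P\in QM_*\otimes\cS_r(V)$.

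We first reduce to the case where $P$ has a single type. Write $P=\sum P_{\kappa,\nu}$. Represent each non-zero component by a combination $X_{\kappa,\nu}$ of terms of that type, with $x^\mu$ reduced and $f_1,\dots,f_r\in\cB$. Their sum lies in $\cF_{r-1}$. Choose $\kappa$ with maximal real part, and take the coefficient of $w^\kappa$ in the expansion of this sum. By Lemma \ref{lem:key}.(i),(ii), we get $\sum_\nu\zeta^\nu X_{\kappa,\nu}\in\cF_{r-1}$. By Lemma \ref{lem:group}, this holds for every $m$-th root of unity $\zeta$. Hence each $P_{\kappa,\nu}$ lies in the kernel. So assume that $P=P_{\kappa,\nu}$, and write $X=X_{\kappa,\nu}$.

For $f\in\cB$ of weight $k_f$, let $X_{f,s}$ be the sum of the $X_{i,s}$ with $f_i=f$, extended linearly over the terms of $X$. It has type $(\kappa-k_f-2s,\nu-k_fm/2)$. For $s\notin\bN$, its class in $\cF_{r-1}/\cF_{r-2}$ is $\overline\varphi(\partial_{f,s}P)$. By Proposition \ref{prop:crit}, some $\partial_{f,s}P$ is non-zero. Only finitely many $f$ occur, and $s$ lies in finitely many translates of $\bN$. So we can choose a non-zero $\partial_{f,s}P$ whose type $(\kappa',\nu')$ has maximal $\re\kappa'$.

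By the minimality of $r$, the space $\cF_{r-1}/\cF_{r-2}$ is graded by type. Choose a linear form $\ell:\cI\to\bC$ which vanishes on $\cF_{r-2}$ and on all terms of length $r-1$ and type $\neq(\kappa',\nu')$, but not on the chosen $X_{f,s}$. Applying $\ell$ to the coefficients in Lemma \ref{lem:key}.(iii) gives
\begin{equation}\label{eq:main}
\ell\,\Phi(X)=\ell\,\Psi(X)+\sum_{f,s}\sigma(D^sf)\cdot\ell\,\Psi(X_{f,s}).
\end{equation}

We examine the three parts of \eqref{eq:main}, using Lemma \ref{lem:key}.(i),(ii). The series $\ell\,\Psi(X)$ is elementary. So is $\ell\,\Phi(X)$, because the function $X$ is also a combination of terms of length $\leq r-1$. Each $\ell\,\Psi(X_{f,s})$ is a constant multiple of a single product $\zeta^{\nu'}c^\xi w^{\kappa'}$, and it vanishes for large $\re s$. So the sum is finite. Its summands with $s\in\bN$ are elementary, since then $D^sf\in QM_*$.

Now let $s\notin\bN$. We claim that
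\[
\ell\,\Psi(X_{f,s})=\zeta^{\nu'}(cw)^{\kappa'}\ell(X_{f,s}).
\]
If $\partial_{f,s}P\neq0$, this follows from the maximality of $\re\kappa'$. If $\partial_{f,s}P=0$, then $X_{f,s}\in\cF_{r-2}$, and both sides vanish, because $\ell\,\Psi(X_{f,s})=\ell\,\Phi(X_{f,s})$. Thus \eqref{eq:main} shows that $\sigma(y)$ is elementary, where
\[
y=\sum_{f\in\cB,\ s\notin\bN}\ell(X_{f,s})\,D^sf.
\]
At least one coefficient of this sum is non-zero. For all non-zero coefficients, $k_f+2s$ has the same value, and so does $k_f$ modulo $2$. Hence the corresponding $s$ differ by integers. If $s_0$ is the one with least real part, then $y=D^{s_0}g$, where $g$ is homogeneous and is the sum of a non-zero element of $V$ and a derivative. This contradicts Theorem \ref{thm:period}.
\end{proof}

\subsection{Enlarging the coefficients}
We regard $\cI_\Lambda$ and $\cK$ as algebras of meromorphic functions defined for large $\im\tau$.

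\begin{thm}\label{thm:K}
The multiplication map $\cK\otimes_\bC\cI_\Lambda\to\cK\cdot\cI_\Lambda$ is an isomorphism.
\end{thm}
\begin{proof}
Again we may assume that $\Sigma$ has finitely many orbits. By Theorem \ref{thm:main}, $\cI$ has a basis consisting of terms whose classes form a basis of $\gr\cI$. Suppose that $\sum_ih_iX_i=0$, with distinct basis elements $X_i$ and non-zero $h_i\in\cK$. The orbit $\Gamma\infty$ is dense in $\bR$, so there is a $\gamma\in\Gamma^+$ such that all $h_i$ are meromorphic at $\gamma\infty$. Then $\psi_i=h_i(\gamma\tau)$ is a non-zero Laurent series in $1/w$, and $\sum_i\psi_i\Phi(X_i)=0$.

Among the $X_i$ of maximal length $r$, let $X_1$ have type $(\kappa,\nu)$ with $\re\kappa$ maximal. Let $\ell$ be the coordinate function of $X_1$. By Lemma \ref{lem:key}.(i),(ii), we have $\ell\,\Phi(X_1)=\zeta^\nu(cw)^\kappa$, and $\ell\,\Phi(X_i)=0$ for $i\neq1$. Hence $\psi_1=0$, a contradiction.
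\end{proof}

\subsection{Polynomial generators}
Let $\cS^+\subset\cS_\Lambda(V)$ be the ideal of elements of positive length. The next proof adapts the usual argument for the freeness of commutative Hopf algebras (cf.\ \cite{MM}).

\begin{thm}\label{thm:poly}
Let $(g_i)$ be a family in $\cS^+$, homogeneous for the length, which induces a basis of $\cS^+/(\cS^+)^2$. Then $\cS_\Lambda(V)$ is the polynomial algebra on the $g_i$, and $\cI_\Lambda$ is the polynomial $QM_*$-algebra on any lifts of the $\overline\varphi(g_i)$. In particular, $\cI_\Lambda\cong QM_*\otimes\cS_\Lambda(V)$ for every $\Sigma$.
\end{thm}
\begin{proof}
The $g_i$ generate $\cS_\Lambda(V)$. Let $R$ be a non-zero homogeneous polynomial relation between them, of minimal length $r$. It has no linear terms, so it involves only generators of length $<r$. By minimality, each $\partial_{f,s}$ lifts uniquely to a derivation of degree $-1$ of the polynomial ring on these generators, and this lift annihilates $R$.

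Let $g$ be a generator of maximal length $e$ occurring in $R$. On polynomials in generators of length $\leq e$, the derivation $\partial/\partial g$ commutes with the $\partial_{f,s}$, since these lower the length. Hence $\partial R/\partial g$ is annihilated by all $\partial_{f,s}$. Its length $r-e$ lies strictly between $0$ and $r$, so its image in $\cS_\Lambda(V)$ is non-zero. This contradicts Proposition \ref{prop:crit}. The claims on $\cI_\Lambda$ now follow from Theorem \ref{thm:main}.
\end{proof}

\begin{cor}\label{cor:nested}
The integrals \eqref{eq:nested}, with $r\geq0$, $f_i\in\cB$ and $s_i\in\bC\setminus\bN$, are linearly independent over $\cK\cdot QM_*$. Those with $r\geq1$ and $s_r\notin\bZ$ are algebraically independent over $\cK\cdot\cI_\bZ$.
\end{cor}
\begin{proof}
Take $\Lambda=\bC$. The integral \eqref{eq:nested} lifts the image of $\prod_l(x_1+\dots+x_l)^{s_l}\otimes f_1\otimes\dots\otimes f_r$. The chains are linearly independent by Lemma \ref{lem:chain}, and $\fS_r$ permutes them freely. So these elements are linearly independent in $\cS_r(V)$. The first claim follows from Theorems \ref{thm:main} and \ref{thm:K}.

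Split $\cS_r(V)$ into three summands, given by the shape $\chi=0$, the shapes with $\chi([r])\neq0$, and all other shapes. A product of two monomial elements of positive length lies in the first or the third summand. It lies in the first only if both factors belong to $\cS_\bZ(V)$. Hence the chains with $s_r\notin\bZ$, together with polynomial generators of $\cS_\bZ(V)$, are linearly independent modulo $(\cS^+)^2$. Now apply Theorems \ref{thm:poly} and \ref{thm:K}.
\end{proof}

\begin{rmk}\label{rmk:integer}
Let $\Lambda=\bZ$ and $\infty\notin\Sigma$. By Lemma \ref{lem:chain} and Theorem \ref{thm:main}, the integrals \eqref{eq:nested} with $f_i\in\cB$ and $s_i\in\bZ_{<0}$ form a $QM_*$-basis of $\cI_\bZ$. Up to sign, they are the regularized iterated integrals of \cite{M1} attached to the words in the letters $1$ and $f^0$, $f\in\cB$, which do not end in $1$. The shuffle algebra $\bC\langle\bC\oplus V\rangle$ is a polynomial ring in the word $[1]$ over the span of these words (cf.\ \cite{Reu}), and the integral of $[1]$ is $-2\pi i\tau$. With Theorem \ref{thm:K}, we obtain
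\[
\cI_\bZ[\tau]\cong QM_*\otimes\bC\langle\bC\oplus V\rangle.
\]
For $\Gamma=\PSL_2(\bZ)$, $m=1$ and $\Sigma=\emptyset$, this is the main theorem of \cite{M1}.
\end{rmk}

\end{document}
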